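\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand\A{\mathscr{A}}
\newcommand\I{\mathscr{I}}
\newcommand\VV{\mathcal{V}}
\newcommand\ZFUR{\textup{ZFU}_\textup{R}}
\newcommand\ZFCUR{\textup{ZFCU}_\textup{R}}
\newcommand\ZFUS{\textup{ZFU}_\textup{S}}
\newcommand\CC{\textup{CC}_\textup{set}}
\newcommand\DCC{\textup{DC}_\textup{class}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\bit}{bit}
\newcommand{\pr}[1]{\langle #1\rangle}
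\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title{\textbf{Inner Models and Proper Classes in Set Theory with Urelements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in the absence of choice, sets of urelements behave like proper classes. The first half of the paper concerns inner models. Every model of ZFC with an infinite set of urelements has a definable inner model, with the same pure sets and the same urelements, over which no set forcing restores the Axiom of Choice. So not every such inner model is a permutation model, which settles the problem left by Hall's characterization of permutation models. A variant of the inner model defines any prescribed class of ordinals that is compatible with Replacement. Adding a Cohen real yields a short new solution to Grigorieff's intermediate model problem. In the second half we allow a proper class of urelements. We prove that every model of Kelley--Morse class theory is realized in a first-order urelement universe with the same pure sets, where sets of urelements serve as the classes. Under this correspondence the Collection Principle is exactly set-indexed class choice, and the Reflection Principle is exactly set-indexed class choice together with dependent choice for classes.
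\end{abstract}

\section{Introduction}
How much can urelements know that the pure sets do not? Under the Axiom of Choice the answer is very little, since everything built from a well-orderable set of urelements is a copy of something pure. Accordingly, Yao \cite{Yao} showed that over $\ZFCUR$ the Collection Principle and the Reflection Principle are both equivalent to one sentence about the sizes of sets of urelements. Glazer and Yao \cite{GY} later separated the two principles in the choiceless setting. We prove that without choice a single set of urelements can carry an arbitrary proper class of information, even when all pure sets are well-orderable. This settles one problem about inner models and one about axiomatization.

The first problem is whether permutation models are the only inner models that change nothing but the impure sets. Let $M$ be a transitive model of $\ZFCUR$ whose urelements form a set, and let $N \subseteq M$ be an inner model with the same urelements and pure sets. Continuing \cite{Hall02}, Hall \cite{Hall07} proved that $N$ is a permutation submodel of $M$, in his sense, if and only if $N$ satisfies Blass's principle of Small Violations of Choice (SVC). This leaves the question of whether SVC holds in every such $N$, which to our knowledge has remained open. Section \ref{sec:systems} sets up a way of building inner models that needs neither a group nor a generic filter. Section \ref{sec:tower} uses it to answer the question negatively, inside every $M$ with infinitely many urelements (Theorem \ref{main1}). The counterexample can be made to define any class of ordinals that is compatible with Replacement. So a countable $M$ has continuum many such inner models, most of them undefinable in $M$ (Corollary \ref{cor:hall}). The Appendix shows that one class is the exact amount of information that a set of urelements can hold.

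The second problem is the choiceless form of Yao's question about the right axiomatization of urelement set theory. In Section \ref{sec:km} we turn any model of Kelley--Morse class theory (KM) into a model of $\ZFUR$ with the same pure sets, in such a way that quantifying over sets of urelements amounts to quantifying over classes. Collection and Reflection then become the class choice and dependent choice schemes studied by Gitman, Hamkins and Johnstone \cite{GHJ} (Theorem \ref{main2}). It follows that KM and these two extensions of it are faithfully interpreted in first-order urelement theories (Corollary \ref{cor:faithful}).

The closest earlier work is in pure set theory. Grigorieff \cite{Grig} asked whether every model of ZF between $V$ and a generic extension is generated over $V$ by a set. The Bristol model \cite{Kar} is a counterexample between $L$ and a Cohen extension, and Hayut and Shani \cite{HS} obtained one over every ground. We take from those constructions the plan of a tower of height $Ord$, with sufficiently generic subsets at successor levels and branches at limit levels. The tower used here is explicit, has countable levels, and needs no new pure set. It gives the theorem of \cite{HS} on Grigorieff's problem in a few lines (Corollary \ref{cor:grig}). The names of Section \ref{sec:systems} are a concrete form of the interpretation of set theory in an atomic topos \cite{Fourman, BS}. Sequences of pairs whose choice functions first fail at a prescribed length are a classical device of the permutation method.

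We close this section with our conventions, which follow \cite{Yao}. $\ZFUR$ is ZF with a predicate $\A$ for urelements, formulated with Replacement, and $\ZFCUR$ adds AC. The kernel $ker(x)$ is the set of urelements in the transitive closure of $\{x\}$, and $V$ is the class of pure sets. For a set of urelements $A$, the class $V(A) = \bigcup_\alpha V_\alpha(A)$ consists of the objects whose kernel is contained in $A$. Every transposition of two urelements induces an automorphism of the universe. We consider the following schemes.
\begin{itemize}
\item[] (Collection) If $\forall x \in w\, \exists y\, \varphi(x,y)$, then $\exists v\, \forall x \in w\, \exists y \in v\, \varphi(x,y)$.
\item[] (RP) Every set is contained in a transitive set $t$ for which $\varphi$ is absolute.
\end{itemize}
RP implies Collection, and it applies to finitely many formulas at once. Collection holds whenever $\A$ is a set. A \textit{class parameter} is a predicate for which Separation and Replacement hold; it need not be definable.

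SVC asserts that there is a set $S$ such that every nonempty set is a surjective image of $S \times \eta$ for some ordinal $\eta$.

\begin{fact}[Blass {\cite[\S4]{Blass}}; see also {\cite[\S3.2]{YaoP}}]\label{blass}
For models whose urelements form a set, SVC holds if and only if AC holds in some set-forcing extension. SVC holds in every permutation model, and in every model generated by a set over a model of ZFC.
\end{fact}

\section{Inner models from types}\label{sec:systems}
In this section we work in $\ZFCUR$ + ``$\A$ is a set'', possibly with class parameters. Tuples are finite, and juxtaposition denotes concatenation.

\subsection{Systems and names}
\begin{definition}
A \textit{system} consists of a class $D$ of pure sets, a class function $\tp$ assigning a pure set to each tuple from $D$, a set $D_0 \subseteq D$, and a bijection $\iota : D_0 \to \A$. Writing $\bar a \equiv \bar b$ for $\tp(\bar a) = \tp(\bar b)$, we require the following.
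\begin{itemize}
\item[(S1)] If $\bar a \equiv \bar b$, then $\bar a$ and $\bar b$ have the same length, and for all indices we have $\pr{a_{i_1}, ..., a_{i_k}} \equiv \pr{b_{i_1}, ..., b_{i_k}}$, $a_i = a_j \leftrightarrow b_i = b_j$, and $a_i \in D_0 \leftrightarrow b_i \in D_0$.
\item[(S2)] Each $\equiv$-class is a set.
\item[(S3)] If $\bar a \equiv \bar b$, then for every $c \in D$ there is a $d \in D$ with $\bar a c \equiv \bar b d$.
\end{itemize}
If $\bar a \bar c \equiv \bar a \bar c'$, we call $\bar c'$ a \textit{conjugate of $\bar c$ over $\bar a$}.
\end{definition}
\noindent Conjugate tuples need not be related by any automorphism. This is what takes us beyond permutation models.

\begin{definition}
Fix a pure set $*$ that is not a set of ordered pairs. A \textit{name} is either $*$ or a set of pairs $\pr{\tp(\bar c), \sigma}$, where $\bar c$ is a tuple from $D$ and $\sigma$ is a name. The \textit{value} of a name at a tuple is defined by recursion. We put $*[\bar a] = \iota(a)$ if $\bar a = \pr{a}$ with $a \in D_0$, and $*[\bar a] = \emptyset$ otherwise. For $\tau \neq *$,
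$$\tau[\bar a] = \{\sigma[\bar c] : \pr{\tp(\bar a \bar c), \sigma} \in \tau\}.$$
This is a set by (S2). The \textit{model of the system} is the class $N$ of all values.
\end{definition}

\begin{lemma}\label{invariance}
Suppose that $\bar a_1 ... \bar a_n \equiv \bar b_1 ... \bar b_n$, where each $\bar a_i$ has the same length as $\bar b_i$. Then for every formula $\varphi$ and all names $\tau_1, ..., \tau_n$,
$$N \models \varphi(\tau_1[\bar a_1], ..., \tau_n[\bar a_n]) \leftrightarrow \varphi(\tau_1[\bar b_1], ..., \tau_n[\bar b_n]).$$
\end{lemma}
\begin{proof}
By (S1), the type of $\bar a$ determines whether $\tau[\bar a]$ is a urelement. For equality, suppose that $\bar a \bar b \equiv \bar a' \bar b'$ with matching lengths and that $\sigma[\bar a] = \tau[\bar b]$. We show that $\sigma[\bar a'] = \tau[\bar b']$ by induction on the larger of the ranks of $\sigma$ and $\tau$. If the values are urelements, this follows from (S1). Otherwise we may replace $*$ by the empty name.

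Let $z \in \sigma[\bar a']$, say $z = \rho[\bar c']$ with $\pr{\tp(\bar a' \bar c'), \rho} \in \sigma$. By (S3), choose $\bar c$ with $\bar a \bar b \bar c \equiv \bar a' \bar b' \bar c'$. Then $\rho[\bar c] \in \sigma[\bar a] = \tau[\bar b]$, so $\rho[\bar c] = \rho_1[\bar d]$ for some $\pr{\tp(\bar b \bar d), \rho_1} \in \tau$. Choose $\bar d'$ with $\bar a \bar b \bar c \bar d \equiv \bar a' \bar b' \bar c' \bar d'$. By the induction hypothesis, $z = \rho_1[\bar d'] \in \tau[\bar b']$. The other inclusion is symmetric.

Membership reduces to equality by (S3). For $\tau \neq *$, we have $\sigma[\bar a] \in \tau[\bar b]$ just in case $\sigma[\bar a] = \rho[\bar c]$ for some $\pr{\tp(\bar b \bar c), \rho} \in \tau$. Connectives are trivial, and the quantifier step is one more use of (S3).
\end{proof}

\subsection{Supports}
A tuple $\bar a$ \textit{supports} $x$ if $x = \tau[\bar b]$ for some name $\tau$ and some tuple $\bar b$ whose entries occur in $\bar a$. A set $x \subseteq N$ is \textit{$\bar a$-invariant} if, whenever $\sigma[\bar c] \in x$ and $\bar c'$ is a conjugate of $\bar c$ over $\bar a$, also $\sigma[\bar c'] \in x$.

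\begin{lemma}\label{supports}
Let $x \subseteq N$ be a set.
\begin{enumerate}
\item $\bar a$ supports $x$ if and only if $x$ is $\bar a$-invariant. In that case $x = \tau[\bar a]$ for some $\tau$.
\item If $\bar a$ supports $\sigma[\bar c]$, then $\sigma[\bar c'] = \sigma[\bar c]$ for all conjugates $\bar c'$ of $\bar c$ over $\bar a$. The converse holds when $\sigma[\bar c]$ is a set.
\item If $\bar a$ supports every element of $x$, then it supports $x$. In particular, the empty tuple supports every pure set.
\item If $x = \{z \in N : N \models \varphi(z, p_1, ..., p_n)\}$ and $\bar a$ supports each $p_i$, then $\bar a$ supports $x$.
\item $x$ is a subset of an element of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Collection, fix a set $\Sigma$ of pairs $\pr{\sigma, \bar c}$ whose values are exactly the elements of $x$. For any $\bar a$, the name $\tau = \{\pr{\tp(\bar a \bar c), \sigma} : \pr{\sigma, \bar c} \in \Sigma\}$ satisfies $x \subseteq \tau[\bar a]$, which gives (5). If $x$ is $\bar a$-invariant, then $x = \tau[\bar a]$. The other direction of (1) and the first half of (2) are instances of Lemma \ref{invariance}.

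For the converse in (2), suppose that $\rho[\bar d] \in \sigma[\bar c]$ and $\bar a \bar d \equiv \bar a \bar d'$. Choose $\bar c'$ with $\bar a \bar d \bar c \equiv \bar a \bar d' \bar c'$. Then $\rho[\bar d'] \in \sigma[\bar c'] = \sigma[\bar c]$, so $\sigma[\bar c]$ is $\bar a$-invariant. In (3) and (4), $x$ is $\bar a$-invariant by (2) and by Lemma \ref{invariance} respectively.
\end{proof}

\begin{theorem}\label{innermodel}
$N$ is a transitive model of $\ZFUR$ containing $\A$ and all pure sets.
\end{theorem}
\begin{proof}
$N$ is transitive and contains every urelement by definition, and it contains the pure sets by Lemma \ref{supports} (3). Separation is Lemma \ref{supports} (4). In each instance of Pairing, Union, Powerset or Replacement, the objects of $N$ to be collected form a set in the ambient universe. Lemma \ref{supports} (5) and Separation put that set into $N$, and the same applies to $\A$. The other axioms hold in any transitive class containing $\omega$.
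\end{proof}

\section{Coding a class by a set of urelements}\label{sec:tower}
\begin{definition}[$\ZFUR$]
An ordinal-indexed sequence of two-element sets is \textit{critical} if each of its proper initial segments has a choice function but the whole sequence does not. The \textit{spectrum} of a set of urelements $A$ is the class
$$\Spec(A) = \{\alpha : V(A) \text{ contains a critical sequence of length } \aleph_{\alpha+1}\}.$$
\end{definition}
\noindent The spectrum depends only on $V(A)$, and it is empty under AC.

\begin{theorem}[$\ZFCUR$]\label{main1}
Suppose that $\A$ is a countably infinite set, and let $X \subseteq Ord$ be a class parameter. There is an inner model $N_X$ of $\ZFUR$, uniformly definable from $X$ and an enumeration of $\A$, such that
\begin{enumerate}
\item $N_X$ contains all urelements and all pure sets;
\item SVC fails in $N_X$;
\item $N_X \models \Spec(\A) = X$.
\end{enumerate}
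\end{theorem}
\noindent We define a system in \ref{sub:system}, and its model $N_X$ satisfies (1) by Theorem \ref{innermodel}. Parts (2) and (3) are proved in \ref{sub:svc} and \ref{sub:spec}.

\subsection{Threads, leaves and selectors}\label{sub:system}
Fix a countable family $\Lambda \subseteq P(\omega)$ with functions $\col : \Lambda \to \omega$ and $\bit : \Lambda \to 2$ such that the following hold.
\begin{itemize}
\item[($\Lambda$1)] If $u_1, ..., u_k \in \Lambda$ are distinct, then every intersection $u_1^\pm \cap ... \cap u_k^\pm$ is infinite, where $u^\pm$ is $u$ or $\omega - u$.
\item[($\Lambda$2)] For all $n < \omega$, $i < 2$ and disjoint finite $F, F' \subseteq \omega$, there are infinitely many $u \in \Lambda$ with $\col(u) = n$, $\bit(u) = i$, $F \subseteq u$ and $F' \cap u = \emptyset$.
\end{itemize}
To obtain these, list the quadruples $\pr{n, i, F, F'}$ with infinite repetition. For the $k$th quadruple, take the set of numbers whose $k$th binary digit is $1$, add $F$, remove $F'$, and assign the colour $n$ and the bit $i$.

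Let $K = \{\aleph_{\alpha+1} : \alpha \in X\}$. For $\kappa \in K$, the \textit{block} $B_\kappa$ is the ordinal interval $[\kappa, \kappa + \kappa)$. The blocks are pairwise disjoint. Let $\I$ be the class of all unions of a finite set of ordinals outside the blocks with proper initial segments of finitely many blocks.

\begin{lemma}\label{ideal}
\
\begin{enumerate}
\item $\I$ is closed under binary unions and intersections, and is well-founded under inclusion. Every finite set of ordinals is contained in a member of $\I$.
\item If $\kappa \notin K$ is an uncountable regular cardinal, then $\I$ is closed under unions of $\subseteq$-increasing $\kappa$-sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. In (2), the part outside the blocks and the set of blocks met are both finite, so they are eventually constant. For each $\lambda \in K$, a nondecreasing $\kappa$-sequence of ordinals below $\lambda$ is bounded in $\lambda$, because $\lambda$ and $\kappa$ are distinct regular cardinals.
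\end{proof}

\begin{definition}
$D_X$ is the disjoint union of the following three kinds of objects. Each $a \in D_X$ has a \textit{value function} $v_a$ and a \textit{bit function} $b_a$, which are partial functions from $Ord$ to $\omega$ and to $2$ respectively.
\begin{enumerate}
\item A \textit{thread} is a function $y : \alpha + 1 \to \omega$ that is continuous from the order topology to the discrete topology. We put $v_y = y$ and $b_y = \emptyset$.
\item A \textit{leaf of level $\alpha$} is a pair $\ell = (\alpha, u)$ with $u \in \Lambda$. We put $v_\ell = \{\pr{\alpha+1, \col(u)}\}$ and $b_\ell = \{\pr{\alpha, \bit(u)}\}$.
\item A \textit{selector} is a function $s : I \to 2$ with $I \in \I$. We put $v_s = \emptyset$ and $b_s = s$. The constant selector with domain $I$ and value $0$ is denoted by $0_I$.
\end{enumerate}
The type $\tp(\bar a)$ records the following data for all indices $i$ and $j$.
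\begin{itemize}
\item[(T1)] The kind of $a_i$, the domains of $v_{a_i}$ and $b_{a_i}$, and whether $a_i = a_j$.
\item[(T2)] The set of ordinals at which $v_{a_i}$ and $v_{a_j}$ are defined and equal, and the same for $b_{a_i}$ and $b_{a_j}$.
\item[(T3)] If $a_i$ is a leaf $(\alpha, u)$ and $v_{a_j}(\alpha)$ is defined, whether $v_{a_j}(\alpha) \in u$.
\end{itemize}
$D_0$ is the set of threads with domain $1$, and $\iota(y)$ is the $y(0)$th urelement.
\end{definition}
\noindent Every $v_a$ is continuous on a compact clopen set of ordinals, so it has finite range. For $c \in D_X$, let $C(c/\bar a)$ be the set of ordinals at which $v_c$ agrees with some $v_{a_i}$. This is a clopen subset of $\dom v_c$. Conditions (S1) and (S2) are immediate, and the next lemma is a strong form of (S3).

\begin{lemma}\label{extension}
Let $\bar a \equiv \bar a'$ and $c \in D_X$, and let $Z \subseteq \omega$ be finite. Then there is a $c'$ with $\bar a c \equiv \bar a' c'$ such that $v_{c'}$ takes no value in $Z$ outside $C(c/\bar a)$. If $c$ is a leaf that does not occur in $\bar a$, there are infinitely many such $c'$.
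\end{lemma}
\begin{proof}
We may assume that $c$ does not occur in $\bar a$. By (T2), for each $\beta$ the assignment $v_{a_i}(\beta) \mapsto v_{a'_i}(\beta)$ is a finite partial injection $f_\beta$ of $\omega$. Likewise $b_{a_i}(\beta) \mapsto b_{a'_i}(\beta)$ extends to a permutation $g_\beta$ of $2$, which we take to be the identity when there is no constraint. If $c$ is a selector, put $c'(\beta) = g_\beta(c(\beta))$.

Otherwise we first define a function $v$ on $\dom v_c$. On $C = C(c/\bar a)$, let $v(\beta) = f_\beta(v_c(\beta))$. This is continuous, since $v = v_{a'_i}$ on the clopen set where $v_c = v_{a_i}$. Divide $\dom v_c - C$ into finitely many clopen pieces, each containing at most one ordinal that is the level of a leaf in $\bar a$. On each piece let $v$ be constant, with a value $n$ that lies outside $Z$ and outside the ranges of all the $v_{a'_i}$. If the piece contains such a level $\beta$, we also require that
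$$n \in u' \leftrightarrow v_c(\beta) \in u \qquad \text{whenever } a_i = (\beta, u) \text{ and } a'_i = (\beta, u').$$
This is possible by ($\Lambda$1), since distinct leaves of $\bar a$ correspond to distinct leaves of $\bar a'$. For $\beta \in C$, the same equivalence holds with $v(\beta)$ in place of $n$, by (T3). Thus $v$ is continuous, and it is related to $\bar a'$ in (T2) and (T3) exactly as $v_c$ is related to $\bar a$.

If $c$ is a thread, take $c' = v$. If $c$ is a leaf $(\alpha, u)$, then by ($\Lambda$2) there are infinitely many $u' \in \Lambda$ such that $\col(u') = v(\alpha+1)$, $\bit(u') = g_\alpha(\bit(u))$, and $f_\alpha(m) \in u' \leftrightarrow m \in u$ for all $m \in \dom f_\alpha$. Any $c' = (\alpha, u')$ of this form that does not occur in $\bar a'$ will do.
\end{proof}
\noindent So $D_X$ is a system. Let $N_X$ be its model.

\subsection{The failure of SVC}\label{sub:svc}
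Only the bottom level of the system consists of urelements. We now represent all the higher levels by sets. Define $q_\alpha(n)$ for $n < \omega$, and $q(\ell)$ for leaves $\ell$, by recursion. Let $q_0(n)$ be the $n$th urelement, and for $\delta$ a limit ordinal put
\begin{align*}
q(\alpha, u) &= \{q_\alpha(n) : n \in u\},\\
q_{\alpha+1}(n) &= \{q(\alpha, u) : \col(u) = n\},\\
q_\delta(n) &= \big\{ \{q_\beta(y(\beta)) : \beta < \delta\} : y \text{ is a thread with domain } \delta+1 \text{ and } y(\delta) = n \big\}.
\end{align*}
Let $Q_\alpha = \{q_\alpha(n) : n < \omega\}$, $P^i_\alpha = \{q(\alpha, u) : \bit(u) = i\}$ and $P_\alpha = \{P^0_\alpha, P^1_\alpha\}$.

\begin{lemma}\label{codes}
Let $\alpha$ be an ordinal.
\begin{enumerate}
\item The maps $n \mapsto q_\alpha(n)$ and $u \mapsto q(\alpha, u)$ are injective. So $P^0_\alpha$ and $P^1_\alpha$ are disjoint and nonempty.
\item There are names $\dot q_\alpha$ and $\dot \ell_\alpha$ such that $\dot q_\alpha[y] = q_\alpha(y(\alpha))$ for every thread $y$ with domain $\alpha+1$, and $\dot \ell_\alpha[\ell] = q(\ell)$ for every leaf $\ell$ of level $\alpha$.
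\item The empty tuple supports $Q_\alpha$ and $P_\alpha$. If $\alpha \in I \in \I$, then $0_I$ supports $P^0_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction, the rank of $q_\alpha(n)$ is independent of $n$ and strictly increasing in $\alpha$. If $q_\alpha$ is injective, so is $u \mapsto q(\alpha, u)$. The sets $q_{\alpha+1}(n)$ are then nonempty and pairwise disjoint. At a limit $\delta$, the set $\{q_\beta(y(\beta)) : \beta < \delta\}$ determines $y \restriction \delta$, and hence $y(\delta)$ by continuity. So the sets $q_\delta(n)$ are also nonempty and pairwise disjoint.

(2) Let $\dot q_0 = *$. With $y, y'$ ranging over threads and $\delta$ a limit, define
\begin{align*}
\dot \ell_\alpha &= \{\pr{\tp(\ell, y), \dot q_\alpha} : \ell = (\alpha, u),\ \dom y = \alpha+1,\ y(\alpha) \in u\},\\
\dot q_{\alpha+1} &= \{\pr{\tp(y, \ell), \dot \ell_\alpha} : \dom y = \alpha+2,\ \ell = (\alpha, u),\ \col(u) = y(\alpha+1)\},\\
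\dot s_\delta &= \{\pr{\tp(y, y \restriction (\beta+1)), \dot q_\beta} : \dom y = \delta+1,\ \beta < \delta\},\\
\dot q_\delta &= \{\pr{\tp(y, y'), \dot s_\delta} : \dom y = \dom y' = \delta+1,\ y(\delta) = y'(\delta)\}.
\end{align*}
In each line, the relation imposed on the pair is determined by its type. So by induction the names have the stated values, and $\dot s_\delta[y] = \{q_\beta(y(\beta)) : \beta < \delta\}$.

(3) $Q_\alpha$ is the value of $\{\pr{\tp(y), \dot q_\alpha} : \dom y = \alpha+1\}$ at the empty tuple. Let $\ell$ and $\ell'$ range over leaves of level $\alpha$, and let $\dot p = \{\pr{\tp(\ell, \ell'), \dot \ell_\alpha} : b_\ell = b_{\ell'}\}$. Then $\dot p[\ell] = P_\alpha^{b_\ell(\alpha)}$, so $P_\alpha$ is the value of the name consisting of the pairs $\pr{\tp(\ell), \dot p}$ at the empty tuple. Finally, $P^0_\alpha$ is the value of $\{\pr{\tp(0_I, \ell), \dot \ell_\alpha} : b_\ell(\alpha) = 0\}$ at $0_I$.
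\end{proof}

\begin{theorem}
SVC fails in $N_X$.
\end{theorem}
\begin{proof}
Let $S \in N_X$ be a set. By Collection there is a $\gamma$ such that each element of $S$ has a support $\bar c$ with $\gamma \notin \dom v_{c_i}$ for all $i$. Suppose that $f \in N_X$ maps some $S \times \eta$ onto $Q_\gamma$, and let $\bar e$ support $f$. Choose an $n$ outside the ranges of the $v_{e_i}$, and write $q_\gamma(n) = f(x, \xi)$. Take a support $\bar c$ of $x$ as above. Then $\bar e \bar c$ supports $q_\gamma(n)$ by Lemma \ref{supports} (4).

Let $y$ be the constant thread with domain $\gamma+1$ and value $n$. Since $\gamma \notin C(y/\bar e \bar c)$, Lemma \ref{extension} gives a conjugate $y'$ of $y$ over $\bar e \bar c$ with $y'(\gamma) \neq n$. By Lemma \ref{supports} (2), $q_\gamma(y'(\gamma)) = \dot q_\gamma[y'] = \dot q_\gamma[y] = q_\gamma(n)$. This contradicts Lemma \ref{codes} (1).
\end{proof}

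\subsection{Computing the spectrum}\label{sub:spec}
Say that $I \in \I$ \textit{covers} a tuple $\bar c$ if $\dom b_{c_i} \subseteq I$ for all $i$. Every tuple is covered by some $I \in \I$.

\begin{lemma}\label{presence}
If $\kappa \in K$, then $\pr{P_{\kappa+\xi} : \xi < \kappa}$ is a critical sequence in $N_X$.
\end{lemma}
\begin{proof}
The sequence lies in $N_X$ by Lemma \ref{codes} (3) and Lemma \ref{supports}. If $\eta < \kappa$ and $I = [\kappa, \kappa+\eta)$, the same lemmas show that $0_I$ supports the choice function $\pr{P^0_{\kappa+\xi} : \xi < \eta}$.

Suppose that $\bar e$ supports a choice function for the whole sequence. Let $I$ cover $\bar e$, and fix $\alpha \in B_\kappa - I$. Then $\bar e$ supports $P^i_\alpha$ for some $i$. By ($\Lambda$2), there are $u_0, u_1 \in \Lambda$ with the same colour and opposite bits that agree on the finitely many numbers $v_{e_j}(\alpha)$. No bit function of $\bar e$ is defined at $\alpha$, so the leaves $(\alpha, u_0)$ and $(\alpha, u_1)$ are conjugate over $\bar e$. By invariance, $P^i_\alpha$ contains both or neither of $q(\alpha, u_0)$ and $q(\alpha, u_1)$. But it contains exactly one of them.
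\end{proof}

It remains to show that no unintended critical sequence appears. The point is that threads and leaves do not help in choosing from finite sets, except through the bits they reveal.

\begin{lemma}\label{finite}
Suppose that $\bar e$ supports a finite set $R$, that $\bar e \bar c$ supports a set $r \in R$, and that $I$ covers $\bar c$. Then $\bar e 0_I$ supports $r$.
\end{lemma}
\begin{proof}
We remove the entries of $\bar c$ one at a time. So suppose that $\bar a$ extends $\bar e 0_I$, that $I$ covers $c$, and that $r = \tau[\bar a c]$. We show that $\bar a$ supports $r$. All conjugates below are conjugates of $c$ over $\bar a$. For each conjugate $c'$ we have $\tau[\bar a c'] \in R$ by Lemma \ref{invariance}. By Lemma \ref{supports} (2), it suffices to show that these values coincide.

Every conjugate has the same bit function as $c$, because $0_I$ occurs in $\bar a$. Every conjugate also has the same values as $c$ on $C = C(c/\bar a)$. Call conjugates $c_1$ and $c_2$ \textit{far apart} if $v_{c_1}$ and $v_{c_2}$ agree only on $C$ and, in case $c$ is a leaf not occurring in $\bar a$, also $c_1 \neq c_2$. Clause (T3) never relates two conjugates, since the value function of a leaf of level $\alpha$ is undefined at $\alpha$. It follows that $\tp(\bar a c_1 c_2)$ is the same for all pairs that are far apart. Moreover, by Lemma \ref{extension}, for any finitely many conjugates there is one that is far apart from each of them.

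Take a list of $|R| + 1$ conjugates that are pairwise far apart. Two of them give the same value of $\tau$. By Lemma \ref{invariance}, every pair that is far apart then gives the same value. Any two conjugates are far apart from a common third, so all the values coincide.
\end{proof}

\begin{lemma}\label{intersection}
Suppose that $I$ and $I'$ both cover $\bar e$, and that $\bar e 0_I$ and $\bar e 0_{I'}$ both support a set $r$. Then $\bar e 0_{I \cap I'}$ supports $r$.
\end{lemma}
\begin{proof}
Write $r = \tau[\bar e 0_I] = \tau'[\bar e 0_{I'}]$. A conjugate of $\bar e 0_I$ over $\bar e 0_{I \cap I'}$ has the form $\bar e s$, where $s : I \to 2$ vanishes on $I \cap I'$. Since $I \cap I'$ covers $\bar e$, we have $\bar e s 0_{I'} \equiv \bar e 0_I 0_{I'}$. So $\tau[\bar e s] = \tau'[\bar e 0_{I'}] = r$, and Lemma \ref{supports} (2) applies.
\end{proof}

\begin{lemma}\label{absence}
If $\kappa \notin K$ is an uncountable regular cardinal, then $N_X$ has no critical sequence of length $\kappa$.
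\end{lemma}
\begin{proof}
Let $\bar e$ support a sequence $\pr{R_\xi : \xi < \kappa}$ of two-element sets whose proper initial segments have choice functions in $N_X$. Replacing each element by its singleton, we may assume that all elements of the $R_\xi$ are sets. For $\eta < \kappa$, call $I \in \I$ \textit{$\eta$-good} if it covers $\bar e$ and $\bar e 0_I$ supports every element of $\bigcup_{\xi < \eta} R_\xi$.

If $\bar c$ supports a choice function for $\pr{R_\xi : \xi < \eta}$, then $\bar e \bar c$ supports both elements of each of these pairs. So by Lemma \ref{finite}, any $I$ covering $\bar e \bar c$ is $\eta$-good. By Lemma \ref{intersection} and Lemma \ref{ideal} (1), there is a least $\eta$-good set $I_\eta$. These sets increase with $\eta$, so $I = \bigcup_{\eta < \kappa} I_\eta$ belongs to $\I$ by Lemma \ref{ideal} (2).

Since $I$ covers each $0_{I_\eta}$, Lemma \ref{finite} shows that $\bar e 0_I$ supports every element of every $R_\xi$. Take a choice function $h$ for the whole sequence in the ambient universe. Then $\bar e 0_I$ supports each pair $\pr{\xi, h(\xi)}$, so $h \in N_X$ by Lemma \ref{supports} (3).
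\end{proof}
\noindent $N_X$ has the same alephs as the ambient universe, since it has the same pure sets. So Lemmas \ref{presence} and \ref{absence} complete the proof of Theorem \ref{main1}.

\begin{remark}\label{rem:uncountable}
Theorem \ref{main1} holds for any infinite set $\A$. Build the system on a countable subset, and add to $D_0$ one new element for each remaining urelement. Give each new element empty value and bit functions and a type of its own. It is then its only conjugate, and the proofs are unchanged.
\end{remark}

\subsection{Permutation models and forcing}
\begin{corollary}\label{cor:hall}
Let $M$ be a countable transitive model of $\ZFCUR$ whose urelements form an infinite set, and let $V$ be its pure part.
\begin{enumerate}
\item $M$ has a definable inner model $N$, with the same urelements and pure sets, that is not a permutation model. No set-forcing extension of $N$ satisfies AC.
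\item A class $X$ of ordinals of $M$ is definable in some transitive model of $\ZFUR$ with pure part $V$ if and only if $\pr{V, \in, X}$ satisfies Separation and Replacement. In that case the model can be taken inside $M$.
\item $M$ has continuum many pairwise non-isomorphic inner models with the same urelements and pure sets. All but countably many are undefinable in $M$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Take $N = N_\emptyset$ and apply Fact \ref{blass}.

(2) Necessity is clear. Conversely, an enumeration of $\A$ codes the objects of $M$ by pure sets. So $X$ is a class parameter for $M$, and $N_X$ defines $X$.

(3) The class forcing $2^{<Ord}$ adds no sets and preserves the schemes, so there are continuum many $X$ as in (2). An isomorphism of transitive models fixes the ordinals, and therefore preserves $\Spec(\A)$.
\end{proof}
\noindent For example, let $V$ be the transitive collapse of a countable elementary submodel of $V_\kappa$, with $\kappa$ inaccessible, taken in a language with predicates for truth and for a well-ordering. Then $M$ has an inner model that defines truth for $V$, although $M$ itself cannot.

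The next statement is due to Hayut and Shani \cite{HS}, and to Karagila \cite{Kar} for $V = L$. Only the proof is new.

\begin{corollary}\label{cor:grig}
Let $V$ be a countable transitive model of ZFC and let $c$ be a Cohen real over $V$. There is a model $W$ of ZF with $V \subseteq W \subseteq V[c]$ in which SVC fails. In particular, $W$ is not generated over $V$ by a set.
\end{corollary}
\begin{proof}
Let $M$ be the model of $\ZFCUR$ with pure part $V$ and countably many urelements, and let $N = N_\emptyset$. The real $c$ induces an $M$-generic filter $G$ for the poset of finite partial functions from $\A \times \omega$ to $2$. This poset belongs to $N$, and $N[G] \models \ZFUR$ by \cite[\S3.4]{Yao}. Let $W$ be the pure part of $N[G]$. Since $V[c]$ is the pure part of $M[G]$, we have $V \subseteq W \subseteq V[c]$.

In $N[G]$ the urelements inject into $P(\omega)$, so every set is equinumerous with a pure set. If $W$ satisfied SVC, so would $N[G]$. By Fact \ref{blass}, AC would then hold in a set-forcing extension of $N[G]$, and hence of $N$. This contradicts Corollary \ref{cor:hall} (1).
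\end{proof}

\begin{question}
Can an inner model as in Corollary \ref{cor:hall} (1) satisfy DC?
\end{question}

\section{Urelements and Kelley--Morse}\label{sec:km}
KM is the two-sorted theory of sets and classes with full Comprehension, Replacement for class functions, and global choice. Global choice lets us code every class by a class of ordinals, with a uniform first-order decoding. So we let class variables range over classes of ordinals. A \textit{family} is an injective sequence $J = \pr{X_i : i < \theta}$ of classes, coded as one class. We write $X \in J$ and $J \subseteq J'$ with reference to the ranges. Consider the following schemes, in which $\varphi$ may have class quantifiers and parameters.
\begin{itemize}
\item[] ($\CC$) If $\forall i < \theta\, \exists X \varphi(i, X)$, then there is a family $J$ with $\forall i < \theta\, \exists X \in J\, \varphi(i, X)$.
\item[] ($\DCC$) If $\forall X \exists Y \varphi(X, Y)$, then every class is the first term of a sequence $\pr{X_n : n < \omega}$ with $\varphi(X_n, X_{n+1})$ for all $n$.
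\end{itemize}
It is shown in \cite{GHJ} that KM does not prove $\CC$.

For a second-order formula $\varphi$, let $\varphi^*$ be the first-order formula about urelements obtained as follows. Set variables range over pure sets, class variables range over sets of urelements, and a set of urelements $A$ stands for the class $\Spec(A)$.

\begin{definition}
$\ZFUS$ is $\ZFUR$ together with the scheme that every definable class of ordinals is a spectrum, and the axiom that some spectrum codes a bijection between $Ord$ and $V$.
\end{definition}

\begin{theorem}\label{main2}
Every model $\VV$ of KM interprets, uniformly, a model $U$ of $\ZFUS$ such that
\begin{enumerate}
\item the pure sets of $U$ are the sets of $\VV$, and the spectra of $U$ are exactly the classes of $\VV$;
\item $U \models$ Collection if and only if $\VV \models \CC$;
\item $U \models$ RP if and only if $\VV \models \CC + \DCC$.
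\end{enumerate}
\end{theorem}
\noindent Here $\VV$ need not be countable or well-founded. We argue inside it.

\subsection{The model}
For a family $J = \pr{X_i : i < \theta}$, let $M_J$ be the usual interpretation of $\ZFCUR$ in the pure sets (see \cite{HY}), with $\theta \times \omega$ as its set of urelements. Write $a_{X_i, n}$ for the urelement $\pr{i, n}$, and $A_J$ for the set of all these urelements. $M_J$ satisfies Separation and Collection for all formulas of $\VV$. If $J \subseteq J'$, reindexing identifies $M_J$ with $V(A_J)$ as computed in $M_{J'}$.

Let $D_J$ be the disjoint union of the systems $D_X$ for $X \in J$, where $D_X$ uses the urelements $a_{X, n}$. The type of a tuple records the summand of each entry, together with the type of its part in each summand that occurs. This is again a system. Let $N_J \subseteq M_J$ be its model.

\begin{lemma}\label{restriction}
If $J \subseteq J'$, then $N_J = \{x \in N_{J'} : ker(x) \subseteq A_J\}$.
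\end{lemma}
\begin{proof}
A name for $D_J$ mentions only types of tuples from $D_J$. So at such tuples it has the same values in both systems, and $N_J \subseteq N_{J'}$.

Conversely, let $x \in N_{J'}$ be a set with $ker(x) \subseteq A_J$. By induction on rank, we may assume that $x \subseteq N_J$. Take a support $\bar a_0 \bar a_1$ of $x$, where $\bar a_0$ comes from $D_J$ and $\bar a_1$ comes from the other summands. Tuples from $D_J$ that are conjugate over $\bar a_0$ are also conjugate over $\bar a_0 \bar a_1$. So $x$ is $\bar a_0$-invariant with respect to $D_J$. Hence $x \in N_J$ by Lemma \ref{supports} (1), applied in $M_J$.
\end{proof}

Let $U$ be the direct limit of the models $N_J$. Its objects are represented by pairs $(J, x)$ with $x \in N_J$, and two objects are compared in any larger family. So $U$ is interpreted in $\VV$. By Lemma \ref{restriction}, $N_J$ is $V(A_J)$ as computed in $U$.

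\begin{lemma}\label{Umodel}
$U \models \ZFUS$, and Theorem \ref{main2} (1) holds.
\end{lemma}
\begin{proof}
Each $N_J$ is a model of $\ZFUR$ that is transitive in $U$ and contains all subsets in $U$ of its elements. This gives every axiom of $\ZFUR$ except the two schemes.

\textit{Separation.} Lemma \ref{invariance} holds for truth in $U$, for all the systems $D_J$ at once. Indeed, the atomic case is unchanged. In the quantifier step a witness lies in some $N_{J'}$ with $J \subseteq J'$, and we apply (S3) in $D_{J'}$. Now let $x$ and the parameters of $\varphi$ lie in $N_J$ and be supported by $\bar e$. Then $\{z \in x : U \models \varphi(z)\}$ is a set of $M_J$ and is $\bar e$-invariant, so it lies in $N_J$.

\textit{Replacement.} We use the transposition argument of \cite[\S2.5]{Yao}. A transposition of two urelements induces an automorphism of each $N_{J}$ containing them, and hence an automorphism of $U$. Suppose that $U \models \forall x \in w\, \exists! y\, \varphi(x, y)$, where $w$ and the parameters lie in $N_J$. Let $y$ correspond to $x \in w$, and suppose that $a \in ker(y) - A_J$. No family contains all classes, so there is a urelement $b \notin A_J \cup ker(y)$. Swapping $a$ and $b$ fixes $x$ and the parameters but moves $y$, which contradicts uniqueness. So every such $y$ lies in $N_J$. These $y$ form a set in $M_J$, and Lemma \ref{supports} (5) covers that set by an element of $N_J$.

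The pure sets of $U$ are those of $\VV$. Every class of ordinals definable in $U$, and in particular every spectrum, is a class of $\VV$ by Comprehension. Conversely, let $X$ be a class of $\VV$ and let $J = \pr{X}$. Then $V(A_J)^U = N_X$, so $\Spec(A_J) = X$ in $U$ by Theorem \ref{main1}. The two additional axioms of $\ZFUS$ follow.
\end{proof}

\subsection{Collection and Reflection}
One direction of the correspondence holds in every model of $\ZFUS$.

\begin{lemma}[$\ZFUS$]\label{forward}
The pure sets and the spectra satisfy KM. They satisfy $\CC$ if Collection holds, and $\CC + \DCC$ if RP holds.
\end{lemma}
\begin{proof}
Each $\varphi^*$ is a first-order formula, so the axioms of KM translate into consequences of $\ZFUS$.

Next, observe that for any set $v$, the spectra of the sets of urelements in $v$ can be listed as a family. By Replacement, there is a $\gamma$ such that any two of these spectra that differ already differ below $\gamma$. The sets $\Spec(A) \cap \gamma$ form a pure set, which can be well-ordered. The corresponding sequence of spectra is a definable class, so it is coded by a spectrum.

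For $\CC$, apply Collection to $\forall i < \theta\, \exists A\, \varphi^*(i, A)$ and use the observation. For $\DCC$, suppose that $\forall A\, \exists B\, \varphi^*(A, B)$, and fix $A_0$. By RP, there is a set $t$ containing $A_0$ such that for every set of urelements $A \in t$ some set of urelements $B \in t$ satisfies $\varphi^*(A, B)$. List the spectra coming from $t$ as a family. Starting from $\Spec(A_0)$, repeatedly take the $\varphi$-successor of least index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{Umodel} and \ref{forward}, only the right-to-left directions of (2) and (3) remain.

(2) Assume $\CC$, and suppose that $U \models \forall x \in w\, \exists y\, \varphi(x, y)$ with $w \in N_J$. The set $w$ is well-orderable in $M_J$. For each $x \in w$ there is a family whose model contains a witness for $x$. By $\CC$, we can collect set many such families and merge them into one family $J' \supseteq J$. Now Collection in $M_{J'}$ and Lemma \ref{supports} (5) give an element of $N_{J'}$ containing a witness for every $x \in w$.

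(3) Assume $\CC + \DCC$, so that $U$ satisfies Collection. Fix a formula $\varphi$, written using only existential quantifiers, and a set $x \in U$. Let $t(J, \alpha)$ be $V_\alpha(A_J)$ as computed in $U$. Say that $(J', \alpha')$ \textit{succeeds} $(J, \alpha)$ if $J \subseteq J'$, $\alpha < \alpha'$, and every true instance of an existential subformula of $\varphi$ with parameters in $t(J, \alpha)$ has a witness in $t(J', \alpha')$. By Collection in $U$, every pair has a successor. So $\DCC$ gives a sequence $\pr{(J_n, \alpha_n) : n < \omega}$ in which each term succeeds the previous one and $x \subseteq t(J_0, \alpha_0)$.

Let $J$ be a family listing all classes of the $J_n$. In $N_J$, the empty tuple supports each $A_{J_n}$, and therefore each $t(J_n, \alpha_n)$. The set of all $t(J_n, \alpha_n)$ exists in $M_J$, so it lies in $N_J$ by Lemma \ref{supports} (3). Its union is a transitive set of $U$ that contains $x$ as a subset and reflects $\varphi$, by the Tarski--Vaught test.
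\end{proof}

\subsection{What is ZF with urelements?}
\begin{corollary}\label{cor:faithful}
Let $\varphi$ be a sentence of second-order set theory.
\begin{enumerate}
\item KM $\vdash \varphi$ if and only if $\ZFUS \vdash \varphi^*$.
\item KM $+\ \CC \vdash \varphi$ if and only if $\ZFUS$ + Collection $\vdash \varphi^*$.
\item KM $+\ \CC + \DCC \vdash \varphi$ if and only if $\ZFUS$ + RP $\vdash \varphi^*$.
\end{enumerate}
In particular, the two theories in each line are equiconsistent and prove the same first-order statements about pure sets.
\end{corollary}
\begin{proof}
The left-to-right directions follow from Lemma \ref{forward}. Conversely, Theorem \ref{main2} turns a model of the class theory in which $\varphi$ fails into a model of the corresponding urelement theory in which $\varphi^*$ fails.
\end{proof}

With AC, adopting Collection or RP is a decision about how many urelements there are \cite[\S2]{Yao}. Without AC, adopting them involves the same decisions that one faces in strengthening Kelley--Morse. Every model of KM without $\CC$ yields a urelement universe without Collection. Every model of KM $+\ \CC$ without $\DCC$ yields one with Collection but without RP. In each case the pure sets are those of the given model.

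\begin{question}
Is Collection equivalent to a single sentence over $\ZFUR$, as it is over $\ZFCUR$?
\end{question}
\noindent By Theorem \ref{main2}, a positive answer would make $\CC$ finitely axiomatizable over KM.

\appendix
\setcounter{secnumdepth}{0}
\section{Appendix}
Theorem \ref{main1} shows that a set of urelements can hold one class. Here we check that it holds no more than that. We use Scott's analysis of structures \cite[Chapter VII]{Barwise}. It assigns a pure set to each structure, by a choice-free definition that is absolute between transitive models, so that two countable structures receive the same set if and only if they are isomorphic. If $\A$ is a set in $N$, let $S^N$ be the class function sending $\alpha$ to this invariant of $\pr{V_\alpha(\A), \in, \A}^N$. It is a class of pure sets, definable in $N$.

\begin{prop}
Let $N$ and $N'$ be countable transitive models of $\ZFUR$ + ``$\A$ is a set'' with the same pure part. Then $N \cong N'$ if and only if $S^N = S^{N'}$.
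\end{prop}
\begin{proof}
Only the right-to-left direction needs an argument. Write $N_\alpha$ for $V_\alpha(\A)^N$, and similarly for $N'$. For tuples $\bar x$ from $N$ and $\bar x'$ from $N'$, put $\bar x \sim \bar x'$ if $(N_\alpha, \bar x) \cong (N'_\alpha, \bar x')$ for all sufficiently large $\alpha$. Isomorphisms preserve rank, so this then holds at every level containing the tuples. The empty tuples are related by hypothesis. Since the models are countable, it suffices to show that $\sim$ has the back-and-forth property.

Let $\bar x \sim \bar x'$, and let $\bar x$ and $y$ lie in $N_\beta$. For $\alpha \geq \beta$ and $z, z' \in N_\beta$, put $z \approx_\alpha z'$ if $(N_\alpha, \bar x, z) \cong (N_\alpha, \bar x, z')$. These relations are uniformly definable in $N$ by means of the Scott invariants, and they decrease with $\alpha$. By Replacement in $N$, they are constant from some $\alpha_0$ on.

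Take an isomorphism $h : (N_{\alpha_0}, \bar x) \to (N'_{\alpha_0}, \bar x')$, and let $y' = h(y)$. If $\alpha \geq \alpha_0$ and $g : (N_\alpha, \bar x) \to (N'_\alpha, \bar x')$ is an isomorphism, then $g^{-1}(y') \approx_{\alpha_0} y$, and so $g^{-1}(y') \approx_\alpha y$. Hence $\bar x y \sim \bar x' y'$. The other direction is symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barwise} J. Barwise, \textit{Admissible Sets and Structures}, Springer, 1975.

\bibitem{Blass} A. Blass, Injectivity, projectivity, and the axiom of choice, \textit{Trans. Amer. Math. Soc.} 255 (1979), 31--59.

\bibitem{BS} A. Blass and A. \v{S}\v{c}edrov, \textit{Freyd's Models for the Independence of the Axiom of Choice}, Mem. Amer. Math. Soc. 79 (1989), no. 404.

\bibitem{Fourman} M. P. Fourman, Sheaf models for set theory, \textit{J. Pure Appl. Algebra} 19 (1980), 91--101.

\bibitem{GHJ} V. Gitman, J. D. Hamkins and T. A. Johnstone, Class choice and the surprising weakness of Kelley--Morse set theory, arXiv:2601.23165.

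\bibitem{GY} E. Glazer and B. Yao, Reflection principles in ZFU, preprint.

\bibitem{Grig} S. Grigorieff, Intermediate submodels and generic extensions in set theory, \textit{Ann. of Math.} 101 (1975), 447--490.

\bibitem{Hall02} E. J. Hall, A characterization of permutation models in terms of forcing, \textit{Notre Dame J. Formal Logic} 43 (2002), 157--168.

\bibitem{Hall07} E. J. Hall, Permutation models and SVC, \textit{Notre Dame J. Formal Logic} 48 (2007), 229--235.

\bibitem{HY} J. D. Hamkins and B. Yao, Reflection in second-order set theory with abundant urelements bi-interprets a supercompact cardinal, arXiv:2204.09766.

\bibitem{HS} Y. Hayut and A. Shani, Intermediate models with deep failure of choice, preprint, 2024.

\bibitem{Kar} A. Karagila, The Bristol model: an abyss called a Cohen real, \textit{J. Math. Log.} 18 (2018), 1850008.

\bibitem{Yao} B. Yao, Axiomatization and forcing in set theory with urelements, arXiv:2212.13627.

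\bibitem{YaoP} B. Yao, Plenitudinous urelements and the definability of cardinality, arXiv:2508.20641.

\end{thebibliography}

\end{document}
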